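\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hyperbolic dimension and logarithmic tracts]{Hyperbolic dimension of
maps with logarithmic tracts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37F10, 37F35, 28A80.}

\begin{abstract}
We give a short elementary proof of the theorem of Bara\'nski, Karpi\'nska
and Zdunik that a meromorphic map with a logarithmic tract has a Julia set of
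hyperbolic dimension greater than $1$. The repeller is built from inverse
branches of the map itself on a rectangle of fixed size, and its dimension is
estimated by one telescoping sum.
\end{abstract}

\maketitle

Let $f$ be a meromorphic map on $\C$. A \emph{logarithmic tract} of $f$ is an
unbounded domain $T\subset\C$, with piecewise smooth boundary and unbounded
complement, such that for some $R_0>0$ we have $|f|=R_0$ on $\bd T$ and
$f\colon T\to\{z:|z|>R_0\}$ is a holomorphic universal covering (see
\cite{BRS}). Only the covering property will be used here. Such a tract
exists, for instance, if $f$ is transcendental, has at most finitely many
poles and belongs to the class $\B$ of maps with a bounded set of singular
values.

By a \emph{conformal expanding Cantor repeller} we mean a Cantor set
$X\subset\C$ such that $f(X)\subset X$ and $|(f^n)'|>1$ on $X$ for some
$n\ge1$. The supremum of the Hausdorff dimensions $\dim_H(X)$ over all such
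subsets of the Julia set $J(f)$ is called the \emph{hyperbolic dimension} of
$J(f)$.

Our aim is a simpler proof of the main result of \cite{BKZ}.

\begin{thm*}[Bara\'nski, Karpi\'nska, Zdunik]
If a meromorphic map $f$ has a logarithmic tract, then $J(f)$ has hyperbolic
dimension greater than $1$. Consequently, the points of $J(f)$ with bounded
orbits form a set of Hausdorff dimension greater than $1$.
\end{thm*}

The weaker inequality $\dim_H(J(f))>1$ is due to Stallard \cite{S} for entire
maps in $\B$, to Rippon and Stallard \cite{RS} when finitely many poles are
allowed, and to Bergweiler, Rippon and Stallard \cite{BRS} in general.
Exponential maps were treated in \cite{K,UZ}; they show that the bound $1$
cannot be raised.

The proof in \cite{BKZ} uses inverse branches of the second iterate, in
logarithmic coordinates, on a square of large side $R$. One selects $R$ so
that the first backward step has derivative at least $R^{-1-\varepsilon}$,
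makes up for this loss in the second step by counting curves which cross
nested squares and estimating their lengths, and concludes by Bowen's formula.
This scheme was developed further in, for example, \cite{W,BKMPZ}.

We make only one backward step, on a $30\times10$ rectangle. The real parts of
the logarithms of the preimages of $e^R$ form a sequence which starts far
below $R$ and moves to $+\infty$ in small steps. Each step is at most an
absolute constant times the derivative of the corresponding inverse branch.
So the derivatives of the branches which land in the rectangle add up to more
than $1$, simply because the rectangle is wide enough. This requires no
special choice of $R$, no lower bound on any single derivative, no families of
curves and no information about $\bd T$. Pressure is not used either.

Several ingredients come from earlier work. Logarithmic coordinates and the
derivative bound in Lemma~\ref{lem:koebe} are due to Eremenko and Lyubich
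\cite{EL}, and reduction modulo $2\pi i$ is used in \cite{UZ}. Bounding a sum
of derivatives by a distance travelled is the idea of \cite{BKZ}; a discrete
form of it, for branches of a high iterate, appears in \cite{BKMPZ}. The
construction closest to ours is that of Mayer \cite{M}, who uses branches of
$f^{-1}$ on a slit annulus of fixed modulus. He assumes that the tract is
H\"older and bounds the hyperbolic dimension from below by a number
$\Theta\ge1$ defined by integral means. What we add is that one backward step
gives the strict inequality for every tract, and that no slit is needed if
one keeps only every second preimage.

\medskip

We turn to the proof. The maps $f|_T$ and $\exp|_{\{\Re z>\ln R_0\}}$ are
universal coverings of the same domain, so there is a conformal bijection
$\psi\colon\{z:\Re z>\ln R_0\}\to T$ with
\[
f(\psi(z))=e^z.
\]
Being injective, $\psi$ has at most one zero. Hence, for some $a\ge\ln R_0$,
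there is a holomorphic branch
\[
\varphi=\log\psi \qquad\text{on } \{z:\Re z>a\}.
\]

We write $B(w,r)$ for the open disc of centre $w$ and radius $r$. We need
Koebe's theorems in the following form (see
\cite[Theorems~I.1.3 and~I.1.6]{CG}): if $h$ is univalent on $B(w,r)$, then
its image contains $B(h(w),r|h'(w)|/4)$, and $|h'|\le12|h'(w)|$ on $B(w,r/2)$.

\begin{lem}\label{lem:koebe}
Let $\Re w\ge a+2000$ and $b(w)=\frac23|\varphi'(w)|$. Then $0<b(w)<1/32$ and
\[
b(w)|z-z'|\le|\varphi(z)-\varphi(z')|\le2b(w)|z-z'|
\qquad\text{for } z,z'\in B(w,16).
\]
\end{lem}

\begin{proof}
Since $e^\varphi=\psi$ is injective, $\varphi$ is univalent on $B(w,2000)$ and
its image contains no disc of radius greater than $\pi$. Thus
$0<|\varphi'(w)|\le\pi/500$, which gives the first assertion. Moreover,
$|\varphi'-\varphi'(w)|\le13|\varphi'(w)|$ on $B(w,1000)$, so by the Schwarz
lemma
\[
|\varphi'-\varphi'(w)|\le\frac{13\cdot16}{1000}\,|\varphi'(w)|
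<\frac13|\varphi'(w)| \qquad\text{on } B(w,16).
\]
Integration along the segment $[z,z']$ gives the second assertion.
\end{proof}

The next lemma is standard (cf.\ \cite[Proposition~9.7]{F}); we include its
proof for completeness.

\begin{lem}\label{lem:dim}
Let $g_k\colon Q\to Q$, $k\in K$, be finitely many contractions of a closed
rectangle $Q$, with pairwise disjoint images. Suppose that
$|g_k(z)-g_k(z')|\ge b_k|z-z'|$ on $Q$, where $0<b_k<1$ and
$\sum_{k\in K}b_k>1$. Then the limit set
$\Lambda=\bigcup_{k\in K}g_k(\Lambda)$ of this system is a Cantor set and
$\dim_H(\Lambda)>1$.
\end{lem}

\begin{proof}
The maps $g_k$ are injective and have disjoint images, so the coding
$(k_1,k_2,\dots)\mapsto\bigcap_n g_{k_1}\circ\dots\circ g_{k_n}(Q)$ is a
homeomorphism of the Cantor set $K^\N$ onto $\Lambda$. Take $t>1$ with
$\sum_k b_k^t=1$, and let $\mu$ be the image on $\Lambda$ of the product
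measure with weights $b_k^t$. Let $\delta>0$ be the least distance between two
of the sets $g_k(Q)$. If a closed set $E\subset\Lambda$ has more than one
point, let $k_1\dots k_n$, $n\ge0$, be the longest common initial word of the
codes of its points. Then $\diam E\ge\delta\, b_{k_1}\cdots b_{k_n}$, so
\[
\mu(E)\le(b_{k_1}\cdots b_{k_n})^t\le(\diam E/\delta)^t.
\]
As $\mu$ has no atoms, it follows that $\sum_j(\diam E_j)^t\ge\delta^t$ for
every countable cover $\{E_j\}$ of $\Lambda$. Hence $\dim_H(\Lambda)\ge t$.
\end{proof}

The main step is to find such a system among the logarithmic lifts of the
branches of $f^{-1}$. For $R\ge a+2000$ and $k=0,1,2,\dots$ put
\[
Q=\{z:|\Re z-R|\le15,\ |\Im z|\le5\},\qquad
g_k(z)=\varphi(z+4\pi ik)-2\pi im_k,
\]
where $m_k\in\Z$ is chosen so that $|\Im g_k(R)|\le\pi$. Let
\[
x_k=\Re\varphi(R+4\pi ik),\qquad b_k=b(R+4\pi ik),\qquad
K=\{k\ge0:|x_k-R|\le14\}.
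\]
Since $Q\subset B(R,16)$, Lemma~\ref{lem:koebe} gives
\begin{equation}\label{eq:lip}
b_k|z-z'|\le|g_k(z)-g_k(z')|\le\tfrac1{16}|z-z'|
\qquad\text{for } z,z'\in Q.
\end{equation}

\begin{prop}\label{prop:ifs}
For every sufficiently large $R$:
\begin{enumerate}
\item[(a)] $g_k(Q)\subset\inter Q$ for $k\in K$;
\item[(b)] the sets $g_k(Q)$ are pairwise disjoint, and $\exp$ is injective
on their union;
\item[(c)] $K$ is finite and $\sum_{k\in K}b_k>1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:lip}, $g_k(Q)\subset B(g_k(R),1)$. For $k\in K$ this disc
lies in $Q$, because $\Re g_k(R)=x_k$ and $\pi+1<5$.

(b) Suppose that $e^{g_k(z)}=e^{g_l(z')}$ with $z,z'\in Q$. This means that
$\psi(z+4\pi ik)=\psi(z'+4\pi il)$, so $z-z'=4\pi i(l-k)$. The height of $Q$
is $10<4\pi$, hence $k=l$ and $z=z'$.

(c) By Lemma~\ref{lem:koebe}, $|\varphi'|<1/16$ on $[a+2000,+\infty)$.
Therefore $x_0\le R/16+O(1)$, and so $x_0<R-14$ for all large $R$. Fix such an
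$R$. The points $\psi(R+4\pi ik)$ are distinct solutions of $f(\zeta)=e^R$, so
they have no finite accumulation point. Thus
$x_k=\ln|\psi(R+4\pi ik)|\to+\infty$, and $K$ is finite. As $4\pi<16$,
Lemma~\ref{lem:koebe} also gives
\[
|x_{k+1}-x_k|\le8\pi b_k<1.
\]
Let $q$ be the first index with $x_q>R+14$, and let $p$ be the last index
before $q$ with $x_p<R-14$. Then $x_{p+1}<R-13$, and every $k$ with $p<k<q$
belongs to $K$. Hence
\[
8\pi\sum_{k\in K}b_k\ \ge\sum_{p<k<q}(x_{k+1}-x_k)=x_q-x_{p+1}>27>8\pi.
\qedhere
\]
\end{proof}

It remains to return to the dynamical plane. The following statement contains
both assertions of the Theorem.

\begin{thm}
For every sufficiently large $R$, the set
$J(f)\cap T\cap\{z:e^{R-15}\le|z|\le e^{R+15}\}$ contains a conformal
expanding Cantor repeller $X$ with $\dim_H(X)>1$.
\end{thm}

\begin{proof}
By \eqref{eq:lip}, Proposition~\ref{prop:ifs} and Lemma~\ref{lem:dim}, the
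limit set $\Lambda\subset\inter Q$ of the maps $g_k$, $k\in K$, is a Cantor
set with $\dim_H(\Lambda)>1$. The same is true of $X=\exp(\Lambda)$, since
$\exp$ is locally bi-Lipschitz and is injective on $\Lambda$. The set $X$ lies
in the stated annulus. For $z\in Q$ we have
\[
e^{g_k(z)}=\psi(z+4\pi ik)\in T
\qquad\text{and}\qquad f\bigl(e^{g_k(z)}\bigr)=e^z,
\]
so $X\subset T$ and $f(X)=X$.

Given $\zeta\in X$ and $n\ge1$, write $\zeta=e^{g(z)}$, where $z\in\Lambda$
and $g$ is a composition of $n$ of the maps $g_k$, $k\in K$. Differentiating
the identity $f^n\circ\exp\circ\, g=\exp$ at $z$ and using \eqref{eq:lip}, we
get
\[
|(f^n)'(\zeta)|=\frac{|e^z|}{|\zeta|\,|g'(z)|}\ge e^{-30}\,16^n.
\]
Thus $X$ is a conformal expanding Cantor repeller. Finally, the orbit of
$\zeta$ is bounded, so the spherical derivatives of $f^n$ at $\zeta$ also tend
to infinity. The iterates are therefore not normal near $\zeta$, that is,
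$\zeta\in J(f)$.
\end{proof}

\end{document}
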